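\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[1]{\langle #1\rangle}

\allowdisplaybreaks

\begin{document}

\title{An Asymptotically Sharp Bound on the\\ List Color Function Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P(G,m)$ be the chromatic polynomial of a graph $G$, and let $P_\ell(G,m)$ be the least number of proper colorings of $G$ from lists of size $m$. The list color function threshold $\tau(G)$ is the point from which these two functions are positive and equal. Thomassen asked how far $\tau(G)$ can exceed the list chromatic number $\chi_\ell(G)$. For graphs of maximum degree $\Delta$, Kaul, Kumar, Mudrock, Rewers, Shin, and To showed that the difference can have order $\sqrt{\Delta}$, and Zhang and Dong showed that $\tau(G)\le\lceil 23.41\Delta\rceil$. We close this gap asymptotically. Every graph satisfies $\tau(G)\le(1+o(1))\Delta$, and there are graphs of arbitrarily large girth with $\tau(G)-\chi_\ell(G)\ge(1-o(1))\Delta$.
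\end{abstract}

\section{Introduction}\label{intro}

Our graphs are finite and simple. We write $\Delta(G)$ for the maximum degree of $G$, and $[m]=\{1,\ldots,m\}$. For $S\subseteq V(G)$, the induced subgraph on $S$ is $G[S]$, the set of vertices with a neighbor in $S$ is $N(S)$, and $N[S]=S\cup N(S)$. We abbreviate $S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$. Entropy is denoted by $H$ and uses natural logarithms.

\subsection{Counting Colorings from Lists}

List coloring goes back to Vizing~\cite{V76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ET79}. An \emph{$m$-assignment} $L$ gives each vertex $v$ of $G$ a set $L(v)$ of $m$ colors, and $P(G,L)$ counts the proper colorings in which every vertex takes a color from its list. When all lists are equal, this count is the \emph{chromatic polynomial} $P(G,m)$. Its minimum over all $m$-assignments is the \emph{list color function} $P_\ell(G,m)$, and the \emph{list chromatic number} $\chi_\ell(G)$ is the least $m$ with $P_\ell(G,m)>0$.

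Making the lists of adjacent vertices different removes conflicts, so one might expect equal lists to give the fewest colorings. This can fail for small $m$, and Kostochka and Sidorenko~\cite{KS} asked for which $m$ it holds. Donner~\cite{D92} proved that it holds for all sufficiently large $m$.

\subsection{The Threshold and the Maximum Degree}

The \emph{list color function threshold} $\tau(G)$ is the least $k\ge\chi(G)$ such that $P_\ell(G,m)=P(G,m)$ for every $m\ge k$. Thomassen~\cite{T09} bounded it by a polynomial in $|V(G)|$. Wang, Qian, and Yan~\cite{WQ17}, and then Dong and Zhang~\cite{DZ23}, gave bounds linear in $|E(G)|$. Recently Zhang and Dong~\cite{ZD26} proved that $\tau(G)\le\lceil 23.41\Delta(G)\rceil$ for every graph with an edge.

The obvious lower bound is $\tau(G)\ge\chi_\ell(G)$, and Thomassen~\cite{T09} asked whether it is always correct up to an additive constant. Kaul, Kumar, Mudrock, Rewers, Shin, and To~\cite{KK24} showed that it is not: $\tau(K_{2,l})-\chi_\ell(K_{2,l})=\Omega(\sqrt l)$. They went on to ask how quickly $\tau(G)$ and $\tau(G)-\chi_\ell(G)$ can grow with the number of edges. We determine the growth of both quantities in terms of the maximum degree. For an $m$-assignment $L$, put
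\[
D(L)=\sum_{uv\in E(G)}|L(u)\setminus L(v)|.
\]

\begin{thm}\label{thm: upper}
For every $\epsilon>0$ there are $m_0\in\N$ and $c_0>0$ with the following property. If $G$ is a graph, $m\ge\max\{m_0,(1+\epsilon)\Delta(G)\}$, and $L$ is an $m$-assignment for $G$, then
\[
P(G,L)\ge P(G,m)\exp\left(c_0D(L)/m^2\right).
\]
In particular, $P_\ell(G,m)=P(G,m)$, and the minimum is attained only by assignments that are constant on each component.
\end{thm}

An inequality of this form is proved in~\cite{ZD26} for $m\ge23.41\Delta(G)$. Complete graphs show that our leading constant cannot be lowered, but only because they have no colorings at all when $m\le\Delta(G)$. Our second theorem shows that the comparison itself breaks down at the same point, even for graphs that look locally like trees.

\begin{thm}\label{thm: lower}
For every $\epsilon>0$ there is an $m_0\in\N$ such that for all $m\ge m_0$ and $g\in\N$, some graph $G$ with girth at least $g$ and $\Delta(G)\le(1+\epsilon)m$ satisfies $P_\ell(G,m)<P(G,m)$.
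\end{thm}

Triangle-free graphs of maximum degree at most $\Delta$ have list chromatic number at most $(1+o(1))\Delta/\ln\Delta$, by a theorem of Molloy~\cite{M19}. So the two theorems give the following.

\begin{cor}\label{cor: main}
Among graphs of maximum degree at most $\Delta$, the largest values of $\tau(G)$ and of $\tau(G)-\chi_\ell(G)$ are both $(1+o(1))\Delta$ as $\Delta\to\infty$. This remains true under any lower bound on the girth.
\end{cor}

The proof of Theorem~\ref{thm: upper} treats each color class as a random independent set from a hard-core model, a viewpoint also taken by Yang~\cite{Y26} for sampling colorings. It draws on Shearer's entropy inequality~\cite{CGFS}, disagreement percolation~\cite{BS94}, and Barvinok's interpolation method~\cite{B16}. The proof of Theorem~\ref{thm: lower} joins random bipartite graphs that have several phases, an idea from the hardness reductions of Sly~\cite{S10} and of Galanis, \v{S}tefankovi\v{c}, and Vigoda~\cite{GSV}.

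Both proofs need $m$ to be large, and the graphs we construct are not bipartite. We leave the following questions open.

\begin{ques}
Does every graph $G$ satisfy $\tau(G)\le\Delta(G)+1$?
\end{ques}

\begin{ques}
How large can $\tau(G)$ be for a bipartite graph of maximum degree $\Delta$?
\end{ques}

\section{Proof of Theorem~\ref{thm: upper}}\label{upper}

If the color classes were independent of one another, the theorem would follow from an entropy inequality (Lemma~\ref{lem: shearer}). The difficulty is that all errors must be small compared with $D(L)/m^2$, however large $G$ is. We therefore turn $L$ into a constant assignment by splitting and merging colors along few edges (Lemma~\ref{lem: path}), and we estimate each operation with an error proportional to the number of edges involved (Lemma~\ref{lem: split}).

After renaming $\epsilon$, we may assume that $0<\epsilon<1$ and $\Delta(G)\le(1-\epsilon)m$. In this section $m$ is large, and all constants and asymptotic notation depend on $\epsilon$ alone. Let $V=V(G)$. Given a list assignment, $V_c$ is the set of vertices whose lists contain $c$.

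Put $\Lambda=2/(\epsilon m)$. An \emph{activity vector} is an element $\lambda$ of $[0,\Lambda]^V$. Write $\lambda^I=\prod_{v\in I}\lambda_v$, and let $Z(U,\lambda)$ be the sum of $\lambda^I$ over the independent sets $I\subseteq U$. The \emph{hard-core distribution} $\mu_{U,\lambda}$ gives such a set probability $\lambda^I/Z(U,\lambda)$. We omit $\lambda$ when it is clear.

We use two elementary facts repeatedly. First, call a weighting $\omega$ of a downward closed family of sets \emph{sparse} if $\omega(J+v)\le O(1/m)\,\omega(J)$ for all $v\notin J$. Hard-core weights are sparse. A set drawn in proportion to a sparse weighting contains $j$ given vertices with probability $O(1/m)^j$, and it misses $m$ given vertices with probability $\Omega(1)$. Both statements survive conditioning on missing any given set. Second, for positive weightings $\omega,\omega'$ of one finite set, Jensen's inequality gives
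\begin{equation}\label{eq: jensen}
\E_{\omega}\ln\frac{\omega'}{\omega}\le\ln\frac{\sum\omega'}{\sum\omega}\le\E_{\omega'}\ln\frac{\omega'}{\omega},
\end{equation}
where the expectations use the normalized weights.

Our first lemma follows the usual proof of Shearer's inequality and keeps track of the slack.

\begin{lem}\label{lem: shearer}
For every $m$-assignment $L$ and activity vector $\lambda$,
\[
\sum_c\ln Z(V_c)-m\ln Z(V)\ge\Omega(1)\sum_{uv\in E(G)}|L(u)\setminus L(v)|\,\lambda_u\lambda_v.
\]
\end{lem}

\begin{proof}
Delete the vertices of activity zero and order the rest. Draw $I$ from $\mu_V$, let $\xi_v$ indicate $v\in I$, and put $h_v=H(\xi_v\mid\xi_u:u<v)+\Pr[v\in I]\ln\lambda_v$. Then $\ln Z(V)=\sum_vh_v$. For $U\subseteq V$, Gibbs' inequality and the chain rule give
\[
\ln Z(U)\ge H(I\cap U)+\sum_{v\in U}\Pr[v\in I]\ln\lambda_v=\sum_{v\in U}(h_v+s_v).
\]
Here $s_v$ is the expected relative entropy of the law of $\xi_v$ given all earlier variables, with respect to its law given only the earlier variables in $U$.

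Let $u\notin U$ be an earlier neighbor of $v$. The event $I\cap N(v)=\{u\}$ has probability $\Omega(\lambda_u)$. On this event the first law forces $\xi_v=0$. The second gives $\xi_v=1$ probability $\Omega(\lambda_v)$, because no neighbor of $v$ in $U$ is occupied. So the relative entropy is $\Omega(\lambda_v)$. These events are disjoint for different $u$, and hence $s_v\ge\Omega(1)\sum_u\lambda_u\lambda_v$. Now sum over the sets $U=V_c$, which cover each vertex $m$ times.
\end{proof}

Next we control how far a local change spreads in the hard-core model. Let $U\subseteq V$, and let $R\subseteq V\setminus U$ be an independent set. Let $I$ be the union of $R$ with a sample from $\mu_{U\setminus N(R),\lambda}$, and independently draw $J$ from $\mu_{U,\lambda}$. Let $K=K(U,R,\lambda)$ be the union of the components of $G[I\cup J]$ that meet $R$. We call an activity vector $\lambda^\circ$ \emph{subcritical} if
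\[
\E|K(U,R,\lambda)|\le2|R|/\epsilon
\]
for all such $U,R$ and all activity vectors $\lambda\le\lambda^\circ$. The following lemma bounds $K$ with the help of a third independent set $X$. Write $\iota(K,X)=\sum_{w\in K}|N[w]\cap X|$.

\begin{lem}\label{lem: third}
Let $K=K(U,R,\lambda)$, $A\subseteq U$, and $\hat\lambda\ge\lambda$. Let $X$ be a random independent set of $G$, chosen independently of $(I,J)$. Suppose that for every independent set $Y$ and every $v\in A\setminus N[Y]$,
\[
e^{-\eta}\hat\lambda_v\Pr[X=Y]\le\Pr[X=Y+v]\le e^{\eta}\hat\lambda_v\Pr[X=Y].
\]
Then $\E|K\cap A|\le(e^{2^h\eta}+1/h)\,\E\,\iota(K,X)$ for every $h\in\N$.
\end{lem}

\begin{proof}
We first reduce to $\hat\lambda=\lambda$. Form $X'$ by keeping each $v\in X\cap A$ independently with probability $\lambda_v/\hat\lambda_v$, and let $X''=X\setminus X'$. Given $X''$, the set $X'$ satisfies the hypothesis with $\lambda$ and $A\setminus N[X'']$ in place of $\hat\lambda$ and $A$. Since $|K\cap N[X'']|\le\iota(K,X'')$, the conclusion for $X'$ implies the conclusion for $X$.

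Order $N[K]$ by breadth-first search. List $R$ first. Then repeatedly take the earliest unprocessed listed vertex $w\in I\cup J$ and append its unlisted neighbors in a fixed order, calling $w$ their \emph{parent}. Note that $K$ is the disjoint union of $K\cap I$ and $K\cap J$.

Let $\cQ_I$ be the set of components of $G[I\cup X]$ that meet $N[K]$. An \emph{$I$-block} is a component of $G[(I\setminus K)\cup X]$ that meets $N[K]$. Let $b_I$ be the number of $I$-blocks. Each contains a vertex of $X\cap N[K]$, so $b_I\le\iota(K,X)$. Every $Q\in\cQ_I$ is a union of $I$-blocks and single vertices of $K\cap I$. If $n_Q$ is the number of these pieces, then connectivity gives
\begin{equation}\label{eq: pieces}
b_I+|K\cap I|-|\cQ_I|=\sum_{Q\in\cQ_I}(n_Q-1)\le\iota(K\cap I,X).
\end{equation}

Choose $a$ uniformly from $\{2,4,\ldots,2^h\}$, independently of everything else. Call a set \emph{fair} if it lies in $A$ and has at most $a$ vertices. Suppose $Q\in\cQ_I$ is fair, and let $v$ be its first vertex in $N[K]$. Then $v\notin R$. The parent of $v$ lies in $J$, since otherwise it would be an earlier vertex of $Q$.

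Exchange $I$ and $X$ on $Q$. This changes the probability of the outcome by a factor of at most $\theta=e^{2^h\eta}$. It does not affect the search up to the listing of $v$, so $Q$ remains a fair member of $\cQ_I$ with first vertex $v$. The exchange is an involution, and $v\in X$ either before or after it. When $v\in X$, it is the first vertex of a fair $I$-block. Therefore the expected number of fair members of $\cQ_I$ is at most $(1+\theta)\E b_I'$, where $b_I'$ counts the fair $I$-blocks whose first vertex has its parent in $J$.

Suppose $Q\in\cQ_I$ is unfair but contains neither an unfair block nor a vertex of $(K\cap I)\setminus A$. If its largest piece has $p$ vertices, then $p\le a<pn_Q$. This holds for at most $n_Q-1$ values of $a$. Writing $b_I''$ for the number of unfair $I$-blocks and using \eqref{eq: pieces}, we obtain
\[
\E|\cQ_I|\le\E\left[(1+\theta)b_I'+b_I''+|(K\cap I)\setminus A|+\iota(K\cap I,X)/h\right].
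\]
A second use of \eqref{eq: pieces} gives
\begin{equation}\label{eq: half}
\E|K\cap I\cap A|\le(1+1/h)\,\E\,\iota(K\cap I,X)+\E\left[(1+\theta)b_I'+b_I''-b_I\right].
\end{equation}
The same argument proves \eqref{eq: half} with $I$ and $J$ interchanged.

Given $K\cap I$, $K\cap J$, and $X$, the sets $I\setminus K$ and $J\setminus K$ both have law $\mu_{U\setminus N[K]}$. Thus the $I$-blocks and the $J$-blocks have the same conditional distribution. It follows that $\E b_I=\E b_J$, $\E b_I''=\E b_J''$, and $\E[b_I'+b_J']=\E[b_I-b_I'']$. The last terms in the two versions of \eqref{eq: half} therefore add up to $(\theta-1)\E[b_I-b_I'']\le(\theta-1)\E\,\iota(K,X)$, which proves the lemma.
\end{proof}

We now bring in colorings. For a list assignment $L$ and a coloring $\phi$, not necessarily proper, define
\[
\lambda(L,\phi)_v=1/|L(v)\setminus\phi(N(v))|.
\]
This is an activity vector when all lists have at least $m-1$ colors. Call a real function $f$ on activity vectors \emph{smooth} if $|f(\lambda)-f(\lambda')|\le m^{4/5}\|\lambda-\lambda'\|_1$. Recoloring one vertex then changes $f(\lambda(L,\phi))$ by $O(m^{-1/5})$. Put
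\[
W(L,f)=\sum_\phi\exp f(\lambda(L,\phi)),
\]
where $\phi$ ranges over the proper $L$-colorings. Let $\nu_{L,f}$ choose $\phi$ in proportion to its term in this sum. Note that $W(L,0)=P(G,L)$.

\begin{lem}\label{lem: subcritical}
Let $L$ be an $m$-assignment, let $f$ be smooth, and draw $\phi$ from $\nu_{L,f}$. Then $\phi$ can be coupled with a random subcritical vector $\lambda^\circ$ so that for every vertex $v$,
\[
\Pr\left[\,|\lambda^\circ_v/\lambda(L,\phi)_v-1|>m^{-1/5}\right]=O(m^{-1/10}).
\]
\end{lem}

\begin{proof}
Place each color in a set $C_0$ independently with probability $m^{-1/2}$. Let $\mathcal F$ record $C_0$ and the classes $\phi^{-1}(c)$ for $c\in C_0$. These data determine
\[
\hat a_v=\sqrt m\,|(C_0\cap L(v))\setminus\phi(N(v))|,\qquad\hat\lambda_v=\min\{\Lambda,1/\hat a_v\},
\]
and the set $V'$ of vertices $v$ with $\phi(v)\notin C_0$ and $|L(v)\cap C_0|\le2\sqrt m$. Call $v$ \emph{accurate} if $v\in V'$ and $|\hat\lambda_v/\lambda(L,\phi)_v-1|\le m^{-1/5}$. By Chebyshev's inequality, applied for fixed $\phi$, a vertex fails to be accurate with probability $O(m^{-1/10})$.

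Set $\lambda^\circ_v=\hat\lambda_v$ if $\Pr[v\text{ is accurate}\mid\mathcal F]\ge1-\epsilon/4$, and $\lambda^\circ_v=0$ otherwise. Markov's inequality gives the required probability bound. It remains to prove subcriticality, and for this we condition on $\mathcal F$.

For $c\notin C_0$, let $X_c=\phi^{-1}(c)$. Obtain $\psi_c$ from $\phi$ by independently giving each vertex of $X_c\cap V'$ a uniformly random available color outside $C_0+c$. Put
\[
a^c_v=|L(v)\setminus((C_0+c)\cup\psi_c(N(v)))|.
\]
Given $\psi_c$, a possible coloring $\phi$ has probability proportional to $e^{f(\lambda(L,\phi))}\prod_{v\in X_c\cap V'}1/a^c_v$. So, given $\psi_c$, the set $X_c$ satisfies the hypothesis of Lemma~\ref{lem: third} with $\eta=O(m^{-1/5})$ on every subset of
\[
A_c=\{v\in V'\cap V_c:|\hat\lambda_va^c_v-1|\le2m^{-1/5}\}.
\]
For $v\in V'$, the numbers $a^c_v$ and $1/\lambda(L,\phi)_v$ differ by at most $2\sqrt m+1+|N(v)\cap X_c|$. At most $\sqrt m$ colors appear more than $\sqrt m$ times on $N(v)$. Hence an accurate vertex belongs to at least $m-3\sqrt m$ of the sets $A_c$.

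Take any $K=K(U,R,\lambda)$ with $\lambda\le\lambda^\circ$, sampled independently. Apply Lemma~\ref{lem: third} to $X_c$ and $A_c\cap U$ with $h=\lceil\ln\ln m\rceil$, average over $\psi_c$, and sum over $c$. The sets $X_c$ are disjoint, and $\lambda^\circ$ is positive on $K\setminus R$. So
\[
(1-\epsilon/4)(m-3\sqrt m)\,\E|K\setminus R|\le(1+o(1))(\Delta(G)+1)\,\E|K|.
\]
Thus $\E|K\setminus R|\le(1-\epsilon/2)\E|K|$, as required.
\end{proof}

The next two lemmas show that a subcritical model is stable under small perturbations and has a local polynomial approximation. For general results deriving zero-freeness from couplings, see Shao and Shi~\cite{SS26}.

\begin{lem}\label{lem: stable}
There are constants $\eta_0,C>0$ such that the following holds for every subcritical $\lambda$ and $\eta\le\eta_0$. Let $F$ be either a real function on independent sets with $|F(I+v)-F(I)|\le\eta$, or the function $F(I)=z|I|$ for a complex $z$ with $|z|\le\eta$. Put $M(U)=\E_{\mu_U}e^F$. Then $M(U)\ne0$ for all $U$, and
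\[
|\ln(M(U)/M(U\setminus A))|\le C\eta\quad\text{whenever }|A|\le m.
\]
\end{lem}

\begin{proof}
Let $U_0=U$ and $U_1=U\setminus A$. Independently draw $I$ from $\mu_{U_0}$ and $J$ from $\mu_{U_1}$. For $i\ge0$, let $S_i$ be the intersection of $U_i\setminus U_{i+1}$ with $I$ if $i$ is even and with $J$ if $i$ is odd, and put $U_{i+2}=U_{i+1}\setminus N(S_i)$.

Given $S_0,\ldots,S_i$, the unrevealed parts of the two samples are independent, with laws $\mu_{U_{i+2}}$ and $\mu_{U_{i+1}}$. So $\bigcup_{j\ge i}S_j$ is distributed as $K(U_{i+1},S_i,\lambda)$. Hence $\sum_{j\ge i}\E|S_j|\le(2/\epsilon)\E|S_i|$, and these tail sums decrease geometrically. Since $\E|S_0|=O(1)$, there is an even constant $r$ with $\E|S_{r-1}|\le1/8$.

Let $T=\sum_{i<r}|S_i|$. Given the past, $|S_{i+1}|$ is dominated by a binomial variable with parameters $m|S_i|$ and $\Lambda$. Thus $\E e^{aT}=O(1)$ for some constant $a>0$. Choose $C\ge1$ and $\eta_0$ so that, for every $\eta\le\eta_0$, the number $\delta=C\eta$ satisfies
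\[
\delta\le1,\qquad\E[T(e^{2\delta T}-1)]\le1/8,\qquad\E[Te^{2\delta T}]\le C/4.
\]

We use induction on $|U|$, and may assume $U_1\ne U$. Conditioning on $S_0,\ldots,S_{r-1}$, write
\[
\E[e^{F(I)}\mid S_0,\ldots,S_{r-1}]=e^xM(U_1),\qquad\E[e^{F(J)}\mid S_0,\ldots,S_{r-1}]=e^yM(U_1).
\]
For either kind of $F$, these conditional expectations equal $M(U_r)$ and $M(U_{r+1})$ up to factors whose logarithms have total modulus at most $\eta T$. Passing from $U_{i+1}$ to $U_{i+2}$ deletes $|S_i|$ sets of size at most $m$. So the induction hypothesis allows us to take $|x|,|y|\le2\delta T$ and $|x-y|\le\eta T+\delta|S_{r-1}|$. Consequently
\[
\left|\frac{M(U_0)}{M(U_1)}-1\right|=|\E[e^x-e^y]|\le\E\left[e^{2\delta T}(\eta T+\delta|S_{r-1}|)\right]\le\frac\delta2,
\]
which completes the induction.
\end{proof}

Put $k=\lceil\sqrt{\ln m}\,\rceil$ and $\zeta=(\ln m)^{-2}$. Let $\cS$ be the family of nonempty sets $S$ of at most $k$ vertices with $G[S]$ connected, and let $\bar w_S=k^{2k}m^{-|S|}$. Growing a connected set one vertex at a time shows that, for each vertex $v$ and each edge $uv$,
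\begin{equation}\label{eq: count}
\sum_{S\in\cS:\,v\in S}\bar w_S\le m^{-1+o(1)},\qquad\sum_{S\in\cS:\,u,v\in S}\bar w_S\le m^{-2+o(1)}.
\end{equation}

Suppose $U$ is partitioned into parts $U_i$. A \emph{cut edge} is an edge joining two different parts. Let $\cJ$ be the family of sets $J\subseteq U$ such that every edge of $G[J]$ is a cut edge. Let $\mathcal R$ consist of those $R\in\cJ$ for which $G[R]$ has no isolated vertex, including $R=\emptyset$. Classifying $J\in\cJ$ by its set of nonisolated vertices gives
\begin{equation}\label{eq: expand}
\prod_iZ(U_i)=\sum_{J\in\cJ}\lambda^J=\sum_{R\in\mathcal R}\lambda^RZ(U\setminus N[R]).
\end{equation}

\begin{lem}\label{lem: poly}
For each $S\in\cS$ there is a real polynomial $w_S$ in $(\lambda_v)_{v\in S}$, with $|w_S|\le\bar w_S$ and $|\partial w_S/\partial\lambda_v|\le m\bar w_S$ on all activity vectors, such that the following hold for every subcritical $\lambda$.
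\begin{enumerate}[(a)]
\item If $|A|\le m$, then $\ln(Z(U)/Z(U\setminus A))$ is within $\zeta$ of the sum of $w_S(\lambda)$ over the sets $S\subseteq U$ that meet $A$.
\item If a partition of $U$ has $\kappa$ cut edges, then $\ln(Z(U)/\prod_iZ(U_i))$ is within $\zeta\kappa/m^2$ of the sum of $w_S(\lambda)$ over the sets $S\subseteq U$ that contain a cut edge.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that for a constant $\rho\in(0,1)$ and all $t$ in the open complex $\rho$-neighborhood $\mathcal U$ of $[0,1]$,
\begin{equation}\label{eq: zerofree}
Z(U,t\lambda)\ne0\quad\text{and}\quad|Z(U\setminus A,t\lambda)/Z(U,t\lambda)|=O(1)\quad\text{for }|A|\le m.
\end{equation}
If $|t|\le\epsilon/12$, then $|t\lambda_v|\le1/(6m)$. Induction with the identity
\[
Z(U,t\lambda)=Z(U-v,t\lambda)+t\lambda_vZ(U\setminus N[v],t\lambda)
\]
gives $Z(U,t\lambda)\ne0$ and $|Z(U-v,t\lambda)/Z(U,t\lambda)|\le1+1/m$. If $t=t_0e^z$ with $t_0\in[0,1]$ and $|z|\le\eta_0$, apply Lemma~\ref{lem: stable} to the subcritical vector $t_0\lambda$. For small $\rho$ these two cases cover $\mathcal U$.

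Let $\varphi$ map the unit disk conformally onto $\mathcal U$, with $\varphi(0)=0$ and $\varphi'(0)>0$. By symmetry its coefficients are real, and $\varphi(r)=1$ for a constant $r\in(0,1)$. Suppose $h(t)=\sum_{j\ge1}h_jt^j$ extends analytically to $\mathcal U$ with real part at most $B$. By Carath\'eodory's inequality, the Taylor coefficients of $h\circ\varphi$ have modulus at most $2B$. Truncating that series after degree $k$ and evaluating at $r$ gives
\begin{equation}\label{eq: trunc}
\Big|h(1)-\sum_{j\le k}\beta_jh_j\Big|=O(Br^k),\qquad\text{where }\beta_j=\sum_{i\le k}r^i[z^i]\varphi(z)^j=O(2^j).
\end{equation}

In the formal power series $\ln Z(V,\lambda)$, keep the terms of degree $j\le k$ and multiply them by $\beta_j$. Let $w_S$ collect the resulting terms whose variables are indexed by exactly $S$. Only connected sets occur, because $\ln Z$ is additive over components. Expanding the logarithm shows that the degree $j$ coefficients in the variables of $S$ have total absolute value at most $(2k)^j$. Since $|S|\le j\le k$, the bounds on $w_S$ and its derivatives follow.

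For (a), apply \eqref{eq: trunc} to $h(t)=\ln(Z(U\setminus A,t\lambda)/Z(U,t\lambda))$, noting that $r^k=o(\zeta)$. For (b), take $h(t)=\ln(\prod_iZ(U_i,t\lambda)/Z(U,t\lambda))$. By \eqref{eq: expand} and \eqref{eq: zerofree}, we have $|e^h|\le\sum_{R\in\mathcal R}(C/m)^{|R|}$ for a constant $C$. Each $R$ consists of the vertices of a matching of cut edges together with some of their neighbors. Hence
\[
|e^h|\le\left(1+(C/m)^2(1+C/m)^{2m}\right)^\kappa,
\]
and \eqref{eq: trunc} applies with $B=O(\kappa/m^2)$.
\end{proof}

To \emph{split} a color $c$, we partition $U=V_c$ and replace $c$ by a different new color in the lists of each part. The reverse operation is a \emph{merge}. Our main estimate says that a suitable change of $f$ cancels the effect of a split.

\begin{lem}\label{lem: split}
Suppose the $m$-assignment $L'$ comes from $L$ by a split with $\kappa$ cut edges. Let $g$ be the sum of the polynomials $w_S$ in Lemma~\ref{lem: poly}(b). If $f$ and $f+g$ are smooth, then
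\[
|\ln W(L',f+g)-\ln W(L,f)|=O(\zeta\kappa/m^2).
\]
\end{lem}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(\zeta\kappa/m^2)$. Let $\cS'$ be the family of sets occurring in $g$. By \eqref{eq: count},
\begin{equation}\label{eq: cutweight}
\sum_{S\in\cS'}\bar w_S\le\kappa m^{-2+o(1)}.
\end{equation}
Delete the split color $c$ from $L$ to obtain $L^-$. Fix a proper $L^-$-coloring $\psi$, and put $\lambda=\lambda(L^-,\psi)$. For $J\in\cJ$, let $\psi^J$ be obtained by recoloring $J$ with $c$, or with the corresponding new colors when we work with $L'$. Let $n(J)$ count the proper $L^-$-colorings that agree with $\psi$ outside $J$. Define
\[
\omega(J)=\lambda^J\exp f(\lambda(L,\psi^J)),\qquad\omega'(J)=n(J)^{-1}\exp\left((f+g)(\lambda(L',\psi^J))\right).
\]
Both weightings of $\cJ$ are sparse, since $n(J+v)\ge(\epsilon m-1)n(J)$. Let $T(\psi)$ be the sum of $\omega(I)$ over the independent sets $I\subseteq U$, and let $T'(\psi)=\sum_{\cJ}\omega'$. For independent $I$ we have $n(I)^{-1}=\lambda^I$. Therefore
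\[
W(L,f)=\sum_\psi T(\psi),\qquad W(L',f+g)=\sum_\psi T'(\psi).
\]
By \eqref{eq: jensen}, it suffices to show that $\E|\ln(T'/T)|$ is negligible when $\psi$ is drawn in proportion to either $T$ or $T'$.

\emph{Step 1: replacing $\omega'$ by $\omega$.} When $J$ is recolored greedily from $L^-$, a vertex $v$ has $\Theta(m)$ choices, and their number is within $|N(v)\cap J|$ of $1/\lambda_v$. Also, $\lambda(L',\psi^J)$ and $\lambda(L,\psi^J)$ differ only at vertices joined to $J$ by a cut edge, and there by $O(m^{-2})$. So, if $d(v)$ counts the cut edges at $v$, then $|\ln(\omega'(J)/\omega(J))-g(\lambda)|$ is at most a constant times
\[
\frac{|E(G[J])|}{m}+m^{-6/5}\sum_{v\in J}d(v)+\sum_{S\in\cS'}\bar w_S\sum_{v\in S}\frac{1+|N(v)\cap J|}{m}.
\]
The three terms account for $n(J)$, $f$, and $g$, respectively. Each has negligible expectation under a sparse weighting. By \eqref{eq: jensen},
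\begin{equation}\label{eq: step1}
\ln T'=g(\lambda)+\ln\sum_{\cJ}\omega+O(\zeta\kappa/m^2).
\end{equation}

\emph{Step 2: choosing subcritical activities.} Under either law, $\psi$ arises from a sample $\phi$ of $\nu_{L,f}$ or $\nu_{L',f+g}$ by recoloring a set $J$ with $\E|N(v)\cap J|=O(1)$ for every $v$. Take the vector $\lambda^\circ$ that Lemma~\ref{lem: subcritical} couples with $\phi$, and let
\[
B=\{v:|\lambda^\circ_v/\lambda_v-1|>2m^{-1/5}\}.
\]
By that lemma and Markov's inequality, $\Pr[v\in B]=O(m^{-1/10})$. Reset $\lambda^\circ$ to zero on $B$, which keeps it subcritical. By \eqref{eq: cutweight}, $\E|g(\lambda)-g(\lambda^\circ)|$ is negligible.

\emph{Step 3: comparing the probabilities of missing a neighborhood.} Fix $\psi$ and $\lambda^\circ$. Let $\mu$ be the distribution $\omega/T$ on the independent subsets of $U$, and let $\mu^\circ=\mu_{U,\lambda^\circ}$. For $v\in V$, put
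\[
\delta_v=\zeta+\frac{|B\cap N[v]|}{m}+\sum_{S\in\cS:\,S\cap N[v]\ne\emptyset}\bar w_S\frac{|B\cap N[S]|}{m}.
\]
By \eqref{eq: count}, $\E\delta_v=O(\zeta)$. We claim that for every $Y\subseteq V$,
\begin{equation}\label{eq: miss}
\mu(I\cap N[v]=\emptyset\mid I\cap Y=\emptyset)=e^{O(\delta_v)}\mu^\circ(I\cap N[v]=\emptyset\mid I\cap Y=\emptyset).
\end{equation}
Both probabilities are $\Omega(1)$, so an additive error of $O(\delta_v)$ suffices. On the left, condition further on $I_0=I\cap B$. This set meets $N[v]$ with probability $O(|B\cap N[v]|/m)$. The law of $I\setminus B$ is $\mu_{U\setminus(Y\cup N(I_0)),\lambda^\circ}$ reweighted by $e^F$, where $F$ has increments $O(m^{-1/5})$. By Lemma~\ref{lem: stable}, removing $F$ changes the probability of missing $N[v]$ by $O(m^{-1/5})$. By Lemma~\ref{lem: poly}(a), restoring the vertices of $N(I_0)$ changes it by at most $2\zeta$ plus the sum of $\bar w_S$ over the sets $S$ meeting both $N[v]$ and $N(I_0)$. A set $S$ meets $N(I_0)$ with probability $O(|B\cap N[S]|/m)$. Averaging over $I_0$ proves \eqref{eq: miss}.

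\emph{Step 4: summing over the nonisolated vertices.} Suppose that $\kappa_B$ cut edges meet $B$. Discard the sets $J\in\cJ$ that contain such an edge. Doing this one edge at a time and using sparsity, we see that $\ln\sum_{\cJ}\omega$ changes by $O(\kappa_B/m^2)$. For $R\in\mathcal R$ disjoint from $B$, the sets $J$ whose nonisolated vertices form $R$ have total weight
\[
e^{O(m^{-1/5}|R|)}\,T\lambda^R\mu(I\cap N[R]=\emptyset)=e^{O(\sum_{v\in R}\delta_v)}\,T(\lambda^\circ)^R\mu^\circ(I\cap N[R]=\emptyset),
\]
where we used \eqref{eq: miss} once for each $v\in R$.

Without the exponential factor, the right side sums to $T\prod_iZ(U_i,\lambda^\circ)/Z(U,\lambda^\circ)$ by \eqref{eq: expand}. With or without that factor, the weights on $R$ come from a sparse weighting of the sets $J$. So in both cases $v\in R$ with probability $O(d(v)/m^2)$. Now \eqref{eq: jensen} and Lemma~\ref{lem: poly}(b) give
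\[
\ln\sum_{\cJ}\omega=\ln T-g(\lambda^\circ)+O\Big(\frac{\zeta\kappa+\kappa_B+\sum_vd(v)\delta_v}{m^2}\Big).
\]
The error has negligible expectation. Together with \eqref{eq: step1} and Step~2, this proves the lemma.
\end{proof}

For $S\in\cS$, let $n_S(L)=|\bigcap_{v\in S}L(v)|$. We need a route from $L$ to a constant assignment that cuts few edges and along which these numbers grow almost linearly. The second requirement will keep $f$ smooth. We label the colors by repeated min-wise hashing~\cite{Br97}; related constructions appear in~\cite{BKPTW}.

\begin{lem}\label{lem: path}
Let $L$ be an $m$-assignment with $D=D(L)>0$. There are a family $\cX\subseteq\cS$ and a finite sequence of pairs $(L_j,t_j)$, starting at $(L,0)$ and ending with a constant $m$-assignment and $t_j=1$, with the following properties.
\begin{enumerate}[(i)]
\item Each step either increases $t_j$ alone or performs one split or merge. There are $O(D\ln m)$ cut edges in total, and each vertex takes part in at most $m^2$ splits and merges.
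\item If $S\notin\cX$, then $n_S(L_j)=(1-t_j)n_S(L)+t_jm+O(m^{3/4})$ for all $j$.
\item $\sum_{S\in\cX}\bar w_S\le D/m^5$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that no color of $L$ lies in $[m]$, and call the elements of $[m]$ \emph{labels}. Let $s=\lceil m^{1/4}\rceil$ and $b=\lfloor m/s-\sqrt m\rfloor$. Partition the labels into sets $B_1,\ldots,B_s$ of size $b$ and a remainder $B_0$ of size $O(m^{3/4})$. Distribute the colors independently and uniformly among groups $C_1,\ldots,C_s$. A set $T$ of at most $m$ colors is \emph{even} if every $|T\cap C_r|$ is within $\sqrt m$ of $|T|/s$. By the Chernoff bound, this fails with probability $e^{-\Omega(m^{1/4})}$.

For each list $T$ we define a bijection $\pi_T:T\to[m]$. Give every label its own independent random order of the colors. If $T$ is even, then for each $r\in[s]$ the labels of $B_r$ take turns choosing their first unchosen color in $T\cap C_r$. After that, the labels of $B_0$ choose in the same way from what remains of $T$. If $T$ is not even, fix any bijection.

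Compare the choices for two even lists $T,T'$. When a label chooses from pools $P$ and $P'$, its two choices differ only if the first color of $P\cup P'$ lies in $P\triangle P'$. This has probability at most $|P\triangle P'|/|P|$. That color then leaves the symmetric difference and at most one other enters it, so $|P\triangle P'|$ never grows. Summing harmonic series, the expected number of labels with different choices is at most $2|T\triangle T'|(1+\ln m)$. Distinct lists that are not both even contribute at most $m$ such labels. So the expected number of pairs $(uv,i)$ with $uv\in E(G)$ and $\pi_{L(u)}^{-1}(i)\ne\pi_{L(v)}^{-1}(i)$ is $O(D\ln m)$.

Let $\cX$ consist of the sets $S\in\cS$ on which $L$ is not constant and for which some $L(v)$ with $v\in S$, or $\bigcap_{v\in S}L(v)$, is not even. Every such set contains an edge whose ends have different lists. By \eqref{eq: count}, the sum in (iii) has expectation at most $De^{-\Omega(m^{1/4})}$. By Markov's inequality we can fix an outcome that satisfies (iii) and has $O(D\ln m)$ pairs $(uv,i)$ as above.

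For $r=1,\ldots,s$, perform the following stage. Split each $c\in C_r$ according to the value of $\pi_{L(v)}(c)$. Then, for each label $i$, merge the new pieces labeled $i$ and the color $i$, if it already exists, into one color named $i$. Finally raise $t$ from $(r-1)/s$ to $r/s$. At the end every list is $[m]$. Each cut edge comes from one of the pairs $(uv,i)$, and each pair is used at most twice. This gives (i).

If $L$ is constant on $S$, then $n_S(L_j)=m$ throughout. For any other $S\notin\cX$, during stage $r$ the lists on $S$ share the $(r-1)b$ labels of $B_1\cup\dots\cup B_{r-1}$. They also share $(1-r/s)n_S(L)+O(m^{3/4})$ colors of $C_{r+1}\cup\dots\cup C_s$. Each of these lists has only $O(m^{3/4})$ colors of any other kind. This gives (ii).
\end{proof}

These lemmas combine to prove Theorem~\ref{thm: upper}.

\begin{proof}
Let $D=D(L)$. If $D=0$, then $P(G,L)=P(G,m)$. Otherwise take the sequence from Lemma~\ref{lem: path} and put
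\[
f_{j,t}=\sum_{S\in\cS\setminus\cX}\big((1-t)n_S(L)+tm-n_S(L_j)\big)w_S.
\]
By (ii) and \eqref{eq: count}, the partial derivatives of $f_{j,t_j}$ are at most $m^{3/4+o(1)}$ in absolute value, so this function is smooth. It stays smooth after adding or subtracting a function $g$ from Lemma~\ref{lem: split}. It vanishes at both ends of the sequence. Thus $W_j=W(L_j,f_{j,t_j})$ starts at $P(G,L)$ and ends at $P(G,m)$.

A split lowers $n_S$ by one for exactly the sets $S$ occurring in $g$. So it adds $g$ to $f_{j,t_j}$, apart from the terms with $S\in\cX$. A merge does the reverse. By Lemma~\ref{lem: split}, (i), and (iii), all the splits and merges together change $\ln W_j$ by
\[
O(\zeta D\ln m/m^2)+O(D/m^3)=o(D/m^2).
\]

Now consider a step in which $t$ increases. The functions $f_{j,t}$ are smooth throughout this step, and
\[
\frac{d}{dt}\ln W(L_j,f_{j,t})=\E\sum_{S\notin\cX}(m-n_S(L))\,w_S(\lambda(L_j,\phi)),
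\]
where $\phi$ is drawn from $\nu_{L_j,f_{j,t}}$. Since $G[S]$ is connected, $m-n_S(L)$ is at most the sum of $|L(u)\setminus L(v)|$ over its edges. Hence $\sum_S(m-n_S(L))\bar w_S\le Dm^{-2+o(1)}$ by \eqref{eq: count}. At a cost of $o(D/m^2)$, we may therefore include the sets of $\cX$ and replace $\lambda(L_j,\phi)$ by the vector $\lambda^\circ$ of Lemma~\ref{lem: subcritical}.

The resulting sum is the total change in $\sum_Sn_S(L_i)w_S(\lambda^\circ)$ as $i$ runs through the whole sequence. Applying Lemma~\ref{lem: poly}(b) to every split and merge, we find that
\[
\frac{d}{dt}\ln W(L_j,f_{j,t})=\E\Big[m\ln Z(V,\lambda^\circ)-\sum_c\ln Z(V_c,\lambda^\circ)\Big]+o(D/m^2),
\]
where the sets $V_c$ are those of $L$. For every edge $uv$ we have $\E[\lambda^\circ_u\lambda^\circ_v]\ge(1-o(1))/m^2$. By Lemma~\ref{lem: shearer}, the derivative is at most $-\Omega(D/m^2)$. Since $t$ increases by $1$ in total,
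\[
\ln P(G,m)\le\ln P(G,L)-\Omega(D/m^2).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm: lower}}\label{lower}

When the degrees slightly exceed $m$, a color can favor one side of a bipartite graph. We use this to build graphs whose typical colorings give the $m$ colors $m$ distinct roles. We then join many such graphs so that a color is penalized for playing different roles in two of them. With equal lists no penalty is necessary. With suitable unequal lists, the unavoidable penalties outweigh the benefit of having fewer colors in common.

Assume $0<\epsilon<1$, and put $\gamma=\epsilon^2/32$. For vectors indexed by colors, write $\ip{p,q}=\sum_cp(c)q(c)$ and $\ip{p,q,r}=\sum_cp(c)q(c)r(c)$. The \emph{color distribution} of a set of colored vertices records the fraction that has each color.

\begin{lem}\label{lem: gadget}
Suppose $m$ is large in terms of $\epsilon$, and let $g\in\N$. For all large $n$ there is a bipartite graph $X_n$ with sides of size $n$, girth at least $g$, and maximum degree at most $(1+\epsilon)m-2$, with the following property. In at least half of its proper $m$-colorings, the color distributions $\alpha,\beta$ of the two sides satisfy $\ip{\alpha,\beta}\le(1-\gamma)/m$.
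\end{lem}

\begin{proof}
Let $x=1+\epsilon/2$, and keep each edge of $K_{n,n}$ independently with probability $xm/n$. A coloring with distributions $\alpha,\beta$ is proper with probability $(1-xm/n)^{n^2\ip{\alpha,\beta}}$. Let $Y$ count the proper colorings, and let $Y'$ count those with $\ip{\alpha,\beta}>(1-\gamma)/m$. Then
\[
n^{-1}\ln\E Y'\le2\ln m-x(1-\gamma)\le2\ln m-x+3\epsilon^2/64.
\]
Choose $\sigma\in\{-1,0,1\}^m$ with sum zero and at most one zero entry. Let $\delta^2=\epsilon/4$, $\alpha=(1+\delta\sigma)/m$, and $\beta=(1-\delta\sigma)/m$. We have $H(\alpha)+H(\beta)\ge2\ln m-\delta^2-\delta^4$ and $m\ip{\alpha,\beta}\le1-\delta^2+1/m$. Counting colorings with approximately these distributions gives, as $n\to\infty$,
\[
n^{-1}\ln\E Y\ge2\ln m-x+\epsilon^2/16-x/m-o(1).
\]

Let $\mathcal G$ be the event that the degree and girth conditions hold. By Harris' inequality~\cite{H60}, decreasing functions of independent variables are nonnegatively correlated. Each degree condition fails with probability $e^{-\Omega(\epsilon^2m)}$, and the expected number of cycles shorter than $g$ is bounded as $n\to\infty$. Hence $n^{-1}\ln\Pr[\mathcal G]\ge-e^{-\Omega(\epsilon^2m)}-o(1)$. Harris' inequality also gives $\E[Y\mathbf 1_{\mathcal G}]\ge\Pr[\mathcal G]\,\E Y$. For large $m$ and then large $n$, this exceeds $2\E Y'$. So some graph in $\mathcal G$ has $Y>2Y'$.
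\end{proof}

Let $\mathcal L$ be the family of $m$-subsets of $[2m]$. Two members $S,S'$ are \emph{adjacent} if $|S\cap S'|=m-1$. The next lemma says that the members of $\mathcal L$ cannot be labeled almost consistently. Li, Liang, Yu, and Zhou~\cite{LLYZ} prove a logarithmic lower bound for a closely related allocation problem. We give a short proof of the qualitative form that we need.

\begin{lem}\label{lem: switch}
Let $k\in\N$, and suppose $m$ is large in terms of $k$. Choose any bijections $\pi_S:S\to[m]$ for $S\in\mathcal L$, and let $d(S,S')$ count the colors $c\in S\cap S'$ with $\pi_S(c)\ne\pi_{S'}(c)$. Then the average of $d(S,S')$ over adjacent pairs exceeds $k$.
\end{lem}

\begin{proof}
Let $(S,S')$ be a uniformly random adjacent pair, with $S'=S-z+y$. We first show that every function $F$ on $\mathcal L$ satisfies
\begin{equation}\label{eq: influence}
H(F(S))\le2m\Pr[F(S)\ne F(S')].
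\end{equation}
Reveal whether each element of $[2m]$ lies in $S$, in a uniformly random order. The entropy is the sum of the conditional mutual informations between $F(S)$ and these $2m$ bits. By convexity, each is at most the total variation distance between the laws of $F(S)$ given the two values of the bit. When both values are possible, the two laws of $S$ can be coupled by exchanging the current element with a uniformly random later nonmember. Averaged over the order, the coupled sets form a uniform adjacent pair. This proves \eqref{eq: influence}.

Suppose that $\E d(S,S')\le k$. Let $F_c(S)=\pi_S(c)$ if $c\in S$, and $F_c(S)=0$ otherwise. By \eqref{eq: influence}, $\sum_cH(F_c(S))\le2m(k+2)$. Give the pair $(c,i)\in[2m]\times[m]$ the weight $\Pr[F_c(S)=i]$, and regard $\pi_S$ as a matching between colors and labels. For $0<\eta<1$, each color and each label lies in at most $1/\eta$ pairs of weight at least $\eta$. The entropy bound shows that the expected number of pairs in $\pi_S$ of weight below $\eta$ is at most $2m(k+2)/\ln(1/\eta)$.

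The union of $\pi_S$ and $\pi_{S'}$ contains a path from $y$ to $z$ with at most $2d(S,S')+2$ edges. With probability at least $1/2$, it has at most $r=4k+2$ edges. Choose $\eta_1,\ldots,\eta_r\in(0,1)$ successively, depending only on $k$, so that
\[
\frac{2(k+2)}{\eta_1\cdots\eta_{j-1}\ln(1/\eta_j)}\le\frac1{4r}\qquad\text{for each }j\in[r].
\]
Consider the event that $j$ is the first index for which the $j$th edge of the path has weight below $\eta_j$. The parity of $j$ determines which matching contains this edge. Walking back from any one such pair leaves at most $1/(\eta_1\cdots\eta_{j-1})$ possibilities for $y$. Given either $S$ or $S'$, the color $y$ is uniform on $m$ values. So this event has probability at most $1/(4r)$.

If the path has at most $r$ edges and none of these events occurs, then $z$ lies in a set of at most $r/(\eta_1\cdots\eta_r)$ colors determined by $y$. This has probability $O_k(1/m)$. Hence $1/2\le1/4+O_k(1/m)$, a contradiction.
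\end{proof}

We can now construct the graphs in Theorem~\ref{thm: lower}.

\begin{proof}
Fix $m$ large enough for Lemma~\ref{lem: gadget} and for Lemma~\ref{lem: switch} with $k=\lceil1/\gamma\rceil$. Restrict $n$ to a subsequence along which the pair of color distributions of a uniform proper $m$-coloring of $X_n$ converges in law. The support of the limit is invariant under permutations of the colors. It contains a point $(\alpha,\beta)$ with
\[
u:=\ip{\alpha,\beta}\le(1-\gamma)/m.
\]
Let $\Sigma$ be the set of permutations of $[m]$, and let $\mathcal A=\Sigma\times[2]$. Define $p_{\sigma,1}=\alpha\circ\sigma$ and $p_{\sigma,2}=\beta\circ\sigma$. Since $\alpha$ is not uniform, the vectors $p_a$ with $a\in\mathcal A$ span $\R^m$.

\emph{The pieces.} For each $S\in\mathcal L$ and $\sigma\in\Sigma$, take a copy of $X_n$ with sides named $(S,\sigma,1)$ and $(S,\sigma,2)$. Let $L$ give all its vertices the list $S$. A \emph{profile} $q$ assigns a probability vector $q_{S,a}$ to each side $(S,a)$. It is an \emph{$L$-profile} if each $q_{S,a}$ is supported on $S$. Let $p$ denote the profile that assigns $p_a$ to $(S,a)$ for every $S$.

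We join the copies by small graphs attached at independent uniformly random vertices of specified sides. For $S\in\mathcal L$ and $a,b,c\in\mathcal A$, not necessarily distinct, there are three types of \emph{connector}:
\begin{enumerate}
\item an edge between $(S,b)$ and $(S,c)$;
\item two edges from one vertex of $(S,a)$, one to $(S,b)$ and one to $(S,c)$;
\item a new vertex with list $S$, joined to one vertex in each of $(S,a)$, $(S,b)$, and $(S,c)$.
\end{enumerate}
Fix a coloring of the copies with profile $q$, and suppress $S$ in the notation. The expected numbers of proper extensions to these connectors are
\begin{align*}
y_1(q)&=1-\ip{q_b,q_c},\\
y_2(q)&=1-\ip{q_a,q_b}-\ip{q_a,q_c}+\ip{q_a,q_b,q_c},\\
y_3(q)&=m-3+\ip{q_a,q_b}+\ip{q_a,q_c}+\ip{q_b,q_c}-\ip{q_a,q_b,q_c}.
\end{align*}
These formulas hold both for $L$-colorings and for $m$-colorings. A \emph{bridge} is an edge between $(S,\sigma,1)$ and $(S',\sigma,2)$, where $(S,S')$ is an ordered adjacent pair. With the convention $0^0=1$, define
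\[
\Phi(q)=\prod_{S,a,b,c}\ \prod_{j=1}^3y_j(q)^{y_j(p)},\qquad\Psi(q)=\prod_{S,S',\sigma}\left(1-\ip{q_{S,\sigma,1},q_{S',\sigma,2}}\right).
\]

\emph{The connectors force labelings.} Let $q$ be an $L$-profile. Since $y_1+y_2+y_3=m-1$, Gibbs' inequality gives $\Phi(q)\le\Phi(p)$, with equality only if $y_j(q)=y_j(p)$ in every factor. Suppose equality holds, and fix $S$. The vectors $q_{S,a}$ then have the same inner products and triple products as the vectors $p_a$. So $p_a\mapsto q_{S,a}$ extends to a linear isometry $\R^m\to\R^S$ that preserves triple products. The image $x$ of a standard basis vector satisfies $\sum_cx(c)^2=\sum_cx(c)^3=1$, so it is again a standard basis vector. Thus there are bijections $\pi_S:S\to[m]$ with $q_{S,a}=p_a\circ\pi_S$ for all $a$.

\emph{The bridges penalize these labelings.} The average of $\alpha(\sigma(i))\beta(\sigma(j))$ over $\sigma$ is $u/m$ when $i=j$. When $i\ne j$, it is
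\[
\frac{1-u}{m(m-1)}\ge\frac1{m^2}\ge\frac um+\frac\gamma{m^2}.
\]
Hence, for adjacent $S,S'$, the average of $\ip{q_{S,\sigma,1},q_{S',\sigma,2}}$ over $\sigma$ is at least
\[
\frac{(m-1)u}{m}+\frac{\gamma\,d(S,S')}{m^2}\ge u+\frac{\gamma\,d(S,S')-1}{m^2}.
\]
By Lemma~\ref{lem: switch}, the average over all $S,S',\sigma$ exceeds $u$. Every factor of $\Psi(p)$ equals $1-u$, so the AM--GM inequality gives $\Psi(q)<\Psi(p)$.

We have shown that $\Phi(q)<\Phi(p)$ on the compact set of $L$-profiles with $\Psi(q)\ge\Psi(p)$. So for a sufficiently large $M$ there are numbers $\theta_1,\theta_2$ with
\[
\max_{L\text{-profiles }q}\Phi(q)^M\Psi(q)<\theta_1<\theta_2<\Phi(p)^M\Psi(p).
\]

\emph{The graph.} For $t\in\N$, form a random multigraph $G$ as follows. Add $\lceil Mt\,y_j(p)\rceil$ connectors of type $j$ for every $S,a,b,c,j$, and add $t$ bridges for every $S,S',\sigma$. Let $N_n$ be the number of proper $m$-colorings of the disjoint copies of $X_n$. This is also their number of proper $L$-colorings. Below, $C$ denotes a large constant independent of $t$ and $n$.

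By independence, a coloring of the copies with profile $q$ has at most $C(\Phi(q)^M\Psi(q))^t$ extensions in expectation. The factor $C$ accounts for rounding the exponents. If $q$ lies in a small fixed neighborhood of $p$, it has at least $\theta_2^t/C$ extensions in expectation. By the choice of $(\alpha,\beta)$, a proportion of the $m$-colorings that is bounded away from zero have profiles in this neighborhood when $n$ is large. After increasing $C$, we have
\[
\E P(G,L)\le C\theta_1^tN_n,\qquad\E P(G,m)\ge\theta_2^tN_n/C.
\]
Fix $t$ with $\theta_2^t/C>2C\theta_1^t$, and let $n\to\infty$.

The number of attachment vertices is fixed and the degrees are bounded. So with probability $1-o(1)$, the attachment vertices are distinct and lie at pairwise distance greater than $g$ in the disjoint copies. On this event $G$ is simple, has girth at least $g$, and has maximum degree at most $(1+\epsilon)m$. Since $P(G,m)/N_n$ is bounded independently of $n$, the other outcomes contribute $o(N_n)$ to $\E P(G,m)$. Therefore some outcome in this event satisfies $P(G,L)<P(G,m)$.
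\end{proof}

\end{document}
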